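\documentclass{amsart}
\usepackage{amssymb,amsmath,a4}
\def\dvol{\operatorname{dvol}}
\def\Tr{\operatorname{Tr}}
\def\tr{\operatorname{tr}}
\def\BB{{\mathcal B}}\def\RR{{\mathcal R}}\def\WW{{\mathcal W}}
\def\KK{{\mathcal K}}\def\OO{{\mathcal O}}\def\PP{{\mathcal P}}
\def\NN{{\mathcal N}}\def\EE{{\mathcal E}}\def\cS{{\mathcal S}}
\def\fg{{\mathfrak g}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\makeatletter
\renewcommand{\theequation}{\thesection.\alph{equation}}
\@addtoreset{equation}{section}
\makeatother
\begin{document}
\title[Heat trace asymptotics]{Heat trace asymptotics with\\ arbitrary weight functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We consider the weighted heat trace of an operator of Laplace type with mixed boundary conditions. For weights which behave like the power $r^{-\alpha}$ of the distance to the boundary, we determine at every order the exact space of functions of $\alpha$ spanned by the boundary coefficient, and we compute the fourth coefficient. We then show that the same coefficients govern the expansion for every integrable weight, with a remainder which has the exact Gaussian decay.
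\end{abstract}
\maketitle

\section{Introduction}\label{sect-1}
The small time expansion of the heat trace is a basic link between the spectrum of an elliptic operator and the underlying geometry \cite{G94}. A weight inserted in the trace localizes this information. If the weight has a power singularity at the boundary, then the boundary coefficients depend on the exponent, and this dependence records the shape of the boundary layer of the heat kernel.

Such weights were studied for Dirichlet boundary conditions by van den Berg, Gilkey, Kirsten, and Seeley \cite{BGKS}. Mixed boundary conditions were treated by van den Berg, Gilkey, and Kirsten \cite{BGK}, who found the first three boundary coefficients. Recently Kersten \cite{Ke} obtained the leading boundary term for the Dirichlet Laplacian on Lipschitz domains. Here we remain in the smooth category and extend the main theorem of \cite{BGK} in three ways. We determine the dependence on the exponent at all orders, we evaluate the next coefficient, and we remove the assumption that the weight behaves like a power.

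\subsection{Operators and boundary conditions}
Throughout, $M$ is a compact Riemannian manifold of dimension $m=n+1$ whose boundary is smooth and non-empty, and
$$D=-(g^{\mu\nu}\nabla_\mu\nabla_\nu+E)$$
is an operator of Laplace type on a vector bundle $V$. It need not be self-adjoint. Let $r$ be the distance to $\partial M$, and let $\mathcal U$ be the complement in $M$ of the cut locus of $\partial M$. The normal geodesics give coordinates $(y,r)$ on $\mathcal U$, with $y\in\partial M$. The metric is then $dr^2+g_r$, and $\dvol_M=J\,dr\,dy$, where $dy$ is the Riemannian measure of $\partial M$. We trivialize $V$ along these geodesics by parallel transport. We fix a compact set $\KK\subset\mathcal U$ which contains a collar of $\partial M$.

Let $\chi$ be an involution of $V|_{\partial M}$, let $\Pi_\pm=\frac12(1\pm\chi)$, and let $S=\Pi_+S\Pi_+$. The mixed boundary operator is
$$\BB\phi=\{\Pi_-\phi\}|_{\partial M}\oplus\{\Pi_+(\nabla_{\partial_r}+S)\phi\}|_{\partial M}\,.$$

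\subsection{The heat kernel}
Let $p(x,x_0;t)$ be the heat kernel of the realization $D_\BB$. For an endomorphism valued weight $F$ we put
$$\Tr_{L^2}(Fe^{-tD_\BB})=\int_M\Tr\{F(x)p(x,x;t)\}\dvol_M(x)\,.$$
Extend $D$ in any way to an operator of Laplace type $\tilde D$ on a closed manifold $\tilde M\supset M$, and extend $F$ by zero. The heat kernel $\tilde p$ of $\tilde D$ satisfies
$$\tilde p(x,x;t)\sim(4\pi t)^{-m/2}\sum_{i\ge0}t^ia_i(x)\,.$$

\subsection{Geometric data}
We use the conventions of \cite{BGK}. The indices $a,b$ refer to an orthonormal frame of $\partial M$, the index $m$ refers to the inward normal, and repeated indices are summed. The Ricci tensor is $\rho$, the scalar curvature is $\tau$, and $R_{1221}=1$ on the unit sphere. The Ricci tensor and scalar curvature of $\partial M$ are $\hat\rho$ and $\hat\tau$. The curvature of $\nabla$ is $\Omega$. The second fundamental form is $L=-\frac12\partial_rg_r|_{r=0}$, and we set
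$$H=L_{aa},\qquad|L|^2=L_{ab}L_{ab},\qquad Q_{ab}=R_{ammb}\,.$$
Covariant derivatives on $M$ and on $\partial M$ are written `;' and `:'. We write $\tr$ for the trace on $T\partial M$ and $\Tr$ for the trace on $V$.

\subsection{Singular weight functions}
Let $\alpha<1$. Suppose that $F$ is smooth in the interior and that $r^\alpha F$ is smooth near $\partial M$, with Taylor series $\sum_iF_i(y)r^i$. Set $\kappa_\alpha=\frac12\Gamma(\frac{1-\alpha}2)$. Theorems 1.4 and 1.6 of \cite{BGK} can be stated as follows.

\begin{theorem}\label{thm-1.1}
Let $F$ be scalar. As $t\downarrow0$,
\begin{equation}\label{eqn-1.a}
\begin{split}
\Tr_{L^2}(Fe^{-tD_\BB})\sim{}&(4\pi t)^{-m/2}\sum_{i\ge0}t^i\int_M\Tr\{Fa_i\}\dvol_M\\
&+(4\pi t)^{-m/2}\sum_{\ell\ge0}t^{(\ell+1-\alpha)/2}\int_{\partial M}a^{bd}_{\ell,\alpha}(y,F,D,\BB)\,dy\,.
\end{split}
\end{equation}
For $\ell\le2$ one has
\begin{equation}\label{eqn-1.b}
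a^{bd}_{\ell,\alpha}(y,F,D,\BB)=\kappa_{\alpha-\ell}\sum_{i=0}^\ell\Tr\{F_i(y)\RR_{\ell-i}(y,\alpha-i)\},
\end{equation}
where $\Tr\RR_0=\Tr\chi$ and
\begin{align*}
\Tr\RR_1&=\Tr\big\{H\big[\tfrac{\alpha^2-\alpha-4}{2(\alpha-1)(3-\alpha)}\Pi_++\tfrac{\alpha-4}{2(\alpha-3)}\Pi_-\big]+\tfrac4{1-\alpha}S\big\},\\
\Tr\RR_2&=\Tr\big\{H^2\big[\tfrac{\alpha^4-6\alpha^3-\alpha^2-2\alpha+104}{8(\alpha-1)(\alpha-2)(\alpha-4)(\alpha-6)}\Pi_+-\tfrac{\alpha-7}{8(\alpha-6)}\Pi_-\big]+\big[\tfrac{\tau+6E}{3(1-\alpha)}-\tfrac{\rho_{mm}}6\big]\chi\\
&\qquad+|L|^2\big[-\tfrac{\alpha^3-10\alpha^2+21\alpha+4}{4(\alpha-1)(\alpha-4)(\alpha-6)}\Pi_++\tfrac{\alpha-5}{4(\alpha-6)}\Pi_-\big]\\
&\qquad+\tfrac{2(\alpha^2-\alpha-8)}{(\alpha-1)(\alpha-2)(\alpha-4)}HS+\tfrac8{(1-\alpha)(2-\alpha)}S^2-\tfrac1{(\alpha-1)(\alpha-4)}\chi_{:a}\chi_{:a}\big\}.
\end{align*}
\end{theorem}

\subsection{The dependence on $\alpha$ at all orders}
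For $\ell\ge3$, the statement in \cite{BGK} is that $a^{bd}_{\ell,\alpha}$ is local and real analytic in $\alpha$. Our first result identifies this dependence. Let $\PP_0=\emptyset$, and let
$$\PP_\ell=\{1,2,\dots,\ell\}\cup\{\ell+2,\ell+4,\dots,3\ell\}\,.$$

\begin{theorem}\label{thm-1.2}
There are endomorphism valued local invariants $c_{\ell,k}(y)$ of weight $\ell$, indexed by $k\in\PP_\ell\cup\{\infty\}$, such that the functions
$$\RR_\ell(y,\alpha)=c_{\ell,\infty}(y)+\sum_{k\in\PP_\ell}\frac{c_{\ell,k}(y)}{k-\alpha}$$
have the following properties.
\begin{enumerate}
\item Equations {\rm(\ref{eqn-1.a})} and {\rm(\ref{eqn-1.b})} hold for every $\ell$, and for endomorphism valued $F$.
\item The series $\sum_\ell c_{\ell,\infty}r^\ell$ is the Taylor series at $r=0$ of
\begin{equation}\label{eqn-1.c}
\chi\cdot\det\Big(\frac1r\int_0^rg_\sigma^{-1}g_0\,d\sigma\Big)^{-1/2}.
\end{equation}
\item No smaller space of functions will do. As $M$, $D$, $\BB$, and the $F_i$ vary, the functions $\alpha\mapsto a^{bd}_{\ell,\alpha}/\kappa_{\alpha-\ell}$ span the whole $(2\ell+1)$-dimensional space generated by $1$ and by the $(k-\alpha)^{-1}$, $k\in\PP_\ell$. Scalar operators on surfaces suffice for this.
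\end{enumerate}
\end{theorem}

Thus $a^{bd}_{\ell,\alpha}$ is obtained by Lagrange interpolation from its values at $\alpha=0,-1,\dots,-2\ell$, where the weight is smooth. No universal linear formula can recover it from fewer values.

\subsection{The fourth boundary coefficient}
For scalar $F$, Theorem \ref{thm-1.1} and Equation (\ref{eqn-1.b}) reduce $a^{bd}_{3,\alpha}$ to $\Tr\RR_3$. Set $\nu=1-\alpha$ and $(\nu)_A=\nu(\nu+1)\cdots(\nu+A-1)$. Define
\begin{align*}
\delta_{\ell,j}&=(\nu)_\ell\textstyle\prod_{i=1}^j2(\ell+2i-\alpha),\qquad\cS=S+\tfrac12H\Pi_+,\\
\EE_0&=E-\tfrac14H^2+\tfrac12|L|^2+\tfrac12\rho_{mm}+\tfrac16\hat\tau,\\
\EE_1&=E_{;m}-\tfrac12H(|L|^2+\rho_{mm})+\tr L^3+\tr LQ+\tfrac12\rho_{mm;m}+\tfrac12H_{:aa}+\tfrac13L_{ab}\hat\rho_{ab},\\
I_2&=\tfrac12(3|L|^2+\rho_{mm}),\qquad I_{11}=H^2+2|L|^2,\\
I_3&=2\tr L^3+\tfrac43\tr LQ+\tfrac16\rho_{mm;m},\\
I_{12}&=HI_2+3\tr L^3+\tr LQ,\qquad I_{111}=H^3+6H|L|^2+8\tr L^3.
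\end{align*}

\begin{theorem}\label{thm-1.3}
We have $\Tr\RR_3=\sum P\cdot\Tr\{I\}/\delta_{3,j}$, the sum being over the rows of the following table.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|c|l|}\hline
I&j&P\\\hline
(H\EE_0-\EE_1)\Pi_+&0&-(\nu^2+3\nu+4)\\
(H\EE_0-\EE_1)\Pi_-&0&\nu^2+3\nu\\
I_3\Pi_+&1&-\frac12(\nu^4+10\nu^3+35\nu^2+50\nu+48)\\
I_3\Pi_-&1&\frac12(\nu^4+10\nu^3+35\nu^2+50\nu)\\
I_{12}\Pi_+&2&\frac13(2\nu^5+33\nu^4+204\nu^3+567\nu^2+682\nu+528)\\
I_{12}\Pi_-&2&-\frac13(2\nu^5+33\nu^4+196\nu^3+519\nu^2+594\nu)\\
I_{111}\Pi_+&3&-\frac16(\nu^6+25\nu^5+247\nu^4+1191\nu^3\\
&&\qquad{}+2860\nu^2+3068\nu+2016)\\
I_{111}\Pi_-&3&\frac16(\nu^6+25\nu^5+235\nu^4+1055\nu^3+2344\nu^2+2340\nu)\\
\EE_0\cS&0&8(\nu+2)\\
\cS^3&0&16\\
H\cS^2&1&-8(\nu^2+3\nu+6)\\
I_2\cS&1&-\frac83(\nu+4)(\nu^2+2\nu+3)\\
I_{11}\cS&2&\frac23(3\nu^4+34\nu^3+141\nu^2+218\nu+192)\\\hline
(H_{:aa}+2L_{ab:ab})\Pi_+&2&-\frac12(\nu+3)(\nu+6)(\nu^2+5\nu+8)\\
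(H_{:aa}+2L_{ab:ab})\Pi_-&2&\frac12\nu(\nu+3)(\nu+5)(\nu+6)\\
\cS_{:aa}&1&4(\nu+1)(\nu+4)\\\hline
L_{ab}\chi_{:a}\chi_{:b}-\chi\chi_{:a}\Omega_{am}&1&-2(\nu+1)(\nu+4)\\
\cS\chi_{:a}\chi_{:a}&1&-8(2\nu+3)\\
H\chi_{:a}\chi_{:a}+2L_{ab}\chi_{:a}\chi_{:b}&2&2(\nu+1)(\nu^2+6\nu+14)\\\hline
\end{array}$$
\end{theorem}

The smooth case gives two independent checks, neither of which is used in the proof. At $\alpha=0$ the table agrees with the coefficient $a_4$ of \cite{BG}, in the corrected form recorded in \cite[Theorem 2.1]{BGKV}. At $\alpha=-1$ it agrees with the terms in $F_{;m}$ of the coefficient $a_5$ of \cite{BGKV}. For $\ell\ge4$ we give a finite recursion for $\RR_\ell$, but we do not reduce it to curvature invariants.

\subsection{Arbitrary weight functions}
The operator $-r\partial_r$ multiplies $r^{-\alpha}$ by $\alpha$. It turns out that one may substitute this operator for $\alpha$ in $\RR_\ell$ and then apply the result to any weight. We interpret
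$$\{(k+r\partial_r)^{-1}F\}(y,r)=\int_0^1\sigma^{k-1}F(y,\sigma r)\,d\sigma,$$
where $F$ is extended by zero to $\partial M\times(0,\infty)$. We also put
\begin{equation}\label{eqn-1.d}
\Phi_\ell(y,r,t)=c_{\ell,\infty}r^\ell e^{-r^2/t}+\sum_{k\in\PP_\ell}c_{\ell,k}\,r^{k-1}\int_r^\infty v^{\ell-k}e^{-v^2/t}\,dv\,.
\end{equation}
A weight supported away from $\partial M$ contributes only to the interior series, so we may suppose that $F$ is supported in $\KK$. We write $F_{+-}=\Pi_+F\Pi_-$, and similarly for the other blocks.

\begin{theorem}\label{thm-1.4}
Let $F$ be measurable and supported in $\KK$, and let $0<t\le1$.
\begin{enumerate}
\item If $F\in L^1$, then for every $N$
\begin{multline*}
\Big|(4\pi t)^{m/2}\big\{\Tr_{L^2}(Fe^{-tD_\BB})-\Tr_{L^2}(Fe^{-t\tilde D})\big\}\\
-\sum_{\ell<N}\int_{\partial M}\int_0^\infty r^\ell e^{-r^2/t}\Tr\{\RR_\ell(y,-r\partial_r)F\}\,dr\,dy\Big|\\
\le C_N\int_M|F|\,(r+\sqrt t)^Ne^{-r^2/t}\dvol_M,
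\end{multline*}
where $C_N$ depends neither on $F$ nor on $t$.
\item Suppose only that $|F_{++}|+r|F_{+-}|+r|F_{-+}|+r^2|F_{--}|\in L^1$. For even $N$ let
$$p_N=(4\pi t)^{-m/2}\Big\{\sum_{2i<N}t^ia_i+J^{-1}\sum_{\ell<N}\Phi_\ell\Big\}.$$
Then $\Tr_{L^2}(Fe^{-tD_\BB})=\int_M\Tr\{Fp_N\}\dvol_M+O(t^{(N-m-2)/2})$, and the integrals converge absolutely.
\end{enumerate}
\end{theorem}

Assertion (1) covers logarithmic singularities and variable exponents $\alpha(y)$. It also covers flat weights such as $e^{-1/r}$, whose boundary contribution is smaller than every power of $t$; in that example the remainder is $O(t^{N/3})$ relative to $\int_0^\infty e^{-1/r-r^2/t}dr$. Assertion (2) enlarges the range $\alpha<1$ of Theorem \ref{thm-1.1} to $\alpha<2$ on the off-diagonal blocks and to $\alpha<3$ on the Dirichlet block; see Section \ref{sect-4.2}.

\subsection{The heat kernel on the diagonal}
Theorem \ref{thm-1.4} rests on a pointwise result. For $x=(y,r)\in\mathcal U$ let
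$$\Theta=(4\pi t)^{m/2}e^{r^2/t}J\cdot(p-\tilde p)(x,x;t),\qquad\varrho=r+\sqrt t,\qquad\vartheta=\sqrt t/\varrho\,.$$

\begin{theorem}\label{thm-1.5}
\ \begin{enumerate}
\item $\Theta$ extends to a smooth function of $(y,\varrho,\vartheta)$ for $\varrho\ge0$ and $0\le\vartheta\le1$.
\item The term of order $\ell$ in its Taylor series at $\varrho=0$ is $e^{r^2/t}\Phi_\ell$.
\item Its restriction to $\vartheta=0$ is the function {\rm(\ref{eqn-1.c})}.
\end{enumerate}
\end{theorem}

In the unit ball, Assertion (3) gives $\Theta/J=\chi(1-r)^{-n/2}$ at $t=0$. This is unbounded at the center, so the cut locus has to be excluded in Theorems \ref{thm-1.4} and \ref{thm-1.5}.

The existence of an expansion on the scale $r\approx\sqrt t$ goes back to Greiner \cite{Gr} and Seeley \cite{Se}; see also Dai and Fang \cite{DF}. Low order profiles were computed by Avramidi \cite{Av} and by McAvity and Osborn \cite{MO}, the latter using reflected geodesics. At a fixed interior point, the smallness of $p-\tilde p$ is Kac's principle of not feeling the boundary \cite{Hs}, and Baldi \cite{Ba} found exact asymptotics for the related exit probabilities of the Brownian bridge. Theorem \ref{thm-1.5} joins the two regimes, to all orders and after division by the exact Gaussian factor. For closed manifolds the analogous result is the strong heat kernel expansion of Kannai and Ludewig \cite{Lu}.

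The paper is arranged as follows. In Section \ref{sect-2} we construct the formal boundary layer and define $\RR_\ell$. Section \ref{sect-3} contains the estimates which prove Theorem \ref{thm-1.5}, and in Section \ref{sect-4} we integrate against weights. In Section \ref{sect-5} we compute on the cylinder and finish the proof of Theorem \ref{thm-1.2}. Section \ref{sect-6} is devoted to Theorem \ref{thm-1.3}.

\section{The method of homogeneous expansions}\label{sect-2}
We expand by scaling, as in \cite{Av,Gr,Se}. The new point is to keep track of the two inequalities in Equation (\ref{eqn-2.c}) below.

\subsection{The recursion}
Fix $y_0\in\partial M$ and place the source at $x_0=(y_0,s)$. Use normal coordinates $y$ on $\partial M$ centered at $y_0$. Use a frame on $\partial M$ which is parallel along radial geodesics for the connection $\Pi_+\nabla\Pi_++\Pi_-\nabla\Pi_-$, so that $\chi$ is a constant matrix. Assign degree $1$ to $y,r,s$ and degree $2$ to $t$.

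Taylor expansion gives $S\sim\sum_{i\ge0}S_i$ and $D\sim\sum_{i\ge0}D_i$, where $S_i$ has degree $i$, $D_i$ has degree $i-2$, and $D_0$ is the flat Laplacian. For $i\ge1$, $D_i$ is a combination of operators $y^\gamma r^a\partial_r$ and $y^\gamma r^a\partial_y^\beta$ with $|\beta|\le2$. Since the coordinates are normal, $D_1$ has no term $y_c\partial_{y_a}\partial_{y_b}$.

Let $d$ be the distance in $\tilde M$. Off the cut locus of $\tilde M$ we have the usual formal solution
\begin{equation}\label{eqn-2.a}
(4\pi t)^{-m/2}e^{-d(x,x_0)^2/4t}\sum_{k\ge0}t^ku_k(x,x_0)\,.
\end{equation}
Write $d^2=|y|^2+(r-s)^2+e$. Expanding $e^{-e/4t}$ and the $u_k$ turns (\ref{eqn-2.a}) into a series $\sum_\ell\tilde p_\ell$, with $\tilde p_\ell$ of degree $\ell-m$. We seek $w_\ell$ of degree $\ell-m$ such that
\begin{equation}\label{eqn-2.b}
\begin{aligned}
(\partial_t+D_0)w_\ell&=-\textstyle\sum_{i\ge1}D_iw_{\ell-i}&&\text{for }r>0,\\
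\Pi_-(w_\ell+\tilde p_\ell)&=0&&\text{at }r=0,\\
\Pi_+\partial_r(w_\ell+\tilde p_\ell)&=-\textstyle\sum_{i\ge0}S_i(w_{\ell-1-i}+\tilde p_{\ell-1-i})&&\text{at }r=0.
\end{aligned}
\end{equation}

\subsection{Admissible monomials}
Let $\fg_t(y)=(4\pi t)^{-n/2}e^{-|y|^2/4t}$ and $h_0(v,t)=(4\pi t)^{-1/2}e^{-v^2/4t}$. For $k\in\mathbb Z$ define $h_k$ by $\partial_vh_k=-h_{k-1}$ and by decay as $v\to+\infty$. The monomial
$$[a,b,\beta,k]=r^as^b\,\partial_y^\beta\fg_t(y)\,h_k(r+s,t)$$
is said to have weight $a+b+k-|\beta|$. Let $\WW_\ell$ be the span, with matrix coefficients, of the monomials of weight $\ell$ which satisfy
\begin{equation}\label{eqn-2.c}
|\beta|\le2k\quad\text{and}\quad|\beta|\le2\ell\,.
\end{equation}

\begin{lemma}\label{lem-2.1}
The system {\rm(\ref{eqn-2.b})} has a unique solution with $w_\ell\in\WW_\ell$. The coefficients of $w_\ell$ are polynomials of weight $\ell$ in the jets of the data at $y_0$.
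\end{lemma}

\begin{proof}
For $i=1,2$, let $\WW_\ell^i$ be the span of the monomials of weight $\ell-i$ with $|\beta|\le2k+2$ and $|\beta|\le2\ell$. We have
\begin{equation}\label{eqn-2.d}
y_c\partial^\beta\fg_t=-2t\,\partial^{\beta+e_c}\fg_t-\beta_c\,\partial^{\beta-e_c}\fg_t,\qquad2th_k=vh_{k+1}+(k+1)h_{k+2}\,.
\end{equation}
Hence multiplication by $y_c$ raises $|\beta|$ by at most $1$ and does not raise $|\beta|-2k$. A term $y^\gamma r^a\partial_y^{\beta'}$ of $D_i$, $i\ge1$, has $|\gamma|+|\beta'|\le2i$; the only possible exception is the term missing from $D_1$. It follows that
$$D_i\WW_{\ell-i}\subset\WW_\ell^2\ \ (i\ge1),\qquad S_i\WW_{\ell-1-i}\subset\WW_\ell^1,\qquad\partial_r\WW_\ell\subset\WW_\ell^1\,.$$

Next consider $\tilde p_\ell$. The function $e$ vanishes to third order at the origin. It vanishes to second order along $y=0$, because $d\ge|r-s|$ with equality there. Finally $e=O(|y|^4)$ when $r=s=0$, because the coordinates are normal. So a Taylor monomial $y^\gamma r^as^b/t$ of $e/t$ of degree $i$ has $2\le|\gamma|\le2i$. Consequently $\tilde p_\ell$ is a combination of terms
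$$y^\gamma r^as^bt^c\,\fg_t(y)h_0(s-r,t)\quad\text{with}\quad|\gamma|+2c\ge0,\quad|\gamma|\le2\ell\,.$$
By (\ref{eqn-2.d}), $y^\gamma t^c\fg_t$ is a combination of terms $t^{c'}\partial^\beta\fg_t$ with $|\beta|\le|\gamma|$ and $|\beta|\le2c'$. Also $t^{c'}h_k$ is a combination of terms $v^ih_{k'}$ with $k'\ge k+c'$. Thus at $r=0$ the functions $\tilde p_\ell$ and $\partial_r\tilde p_\ell$ are restrictions of elements of $\WW_\ell$ and $\WW_\ell^1$, respectively.

We now argue by induction on $\ell$. The identity
$$(\partial_t+D_0)[a+1,b,\beta,k+1]=2(a+1)[a,b,\beta,k]-a(a+1)[a-1,b,\beta,k+1]$$
and induction on $a$ show that $\WW_\ell^2\subset(\partial_t+D_0)\WW_\ell$. This solves the first equation of (\ref{eqn-2.b}). The monomials with $a=0$ are annihilated by $\partial_t+D_0$. We use $[0,b,\beta,k]$ to correct a term $[0,b,\beta,k]$ in the Dirichlet data, and $-[0,b,\beta,k+1]$ to correct such a term in the Neumann data. All corrections lie in $\WW_\ell$. Uniqueness follows by Fourier transformation in $y$ and Laplace transformation in $t$. The last assertion is clear from the construction.
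\end{proof}

The series $\sum(\tilde p_\ell+w_\ell)$ solves, degree by degree, the problem which defines the heat kernel. Each step is a constant coefficient problem on a half-space and has only one solution with Gaussian decay. The series may therefore also be computed by Duhamel's formula or by Fourier and Laplace transforms. The same holds for $\sum\tilde p_\ell$ on the whole space. We use this in Sections \ref{sect-5} and \ref{sect-6}.

\subsection{The Mellin transform}
Set $y=0$ and $s=r$ in $(4\pi t)^{m/2}J\sum w_\ell$, expand $J$, and let $\Phi_\ell$ be the part of degree $\ell$. Only $|\beta|=2j$ even contributes. By Lemma \ref{lem-2.1}, $\Phi_\ell$ is a combination of the functions
\begin{equation}\label{eqn-2.e}
\Phi_{\ell,j,A}=t^{-j}r^A\sqrt{4\pi t}\,h_k(2r,t),\quad k=\ell+2j-A,\quad0\le j\le\ell,\quad0\le A\le\ell+j\,.
\end{equation}

\begin{lemma}\label{lem-2.2}
There is a function $\RR_\ell$ of the form given in Theorem \ref{thm-1.2} with
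\begin{equation}\label{eqn-2.f}
\int_0^\infty r^{-\alpha}\Phi_\ell\,dr=t^{(\ell+1-\alpha)/2}\kappa_{\alpha-\ell}\RR_\ell(y_0,\alpha)\qquad(\Re\alpha<1).
\end{equation}
The function $\Phi_{\ell,j,A}$ contributes $2^k(\nu)_A/\delta_{\ell,j}$ to $\RR_\ell$. Equation {\rm(\ref{eqn-1.d})} holds.
\end{lemma}

\begin{proof}
We may take $t=1$. Integrating by parts $k$ times gives
$$\int_0^\infty r^{\nu-1}\Phi_{\ell,j,A}\,dr=\frac{2^k(\nu)_A}{(\nu)_{\ell+2j}}\cdot\frac12\Gamma\Big(\frac{\nu+\ell}2+j\Big)=\kappa_{\alpha-\ell}\frac{2^k(\nu)_A}{\delta_{\ell,j}}\,.$$
The polynomial $\delta_{\ell,j}$ has degree $\ell+j\ge A$. Since $j\le\ell$, its zeros are simple and lie in $\PP_\ell$. Partial fractions now give the form of $\RR_\ell$. By Fubini's theorem the right side of (\ref{eqn-1.d}) also satisfies (\ref{eqn-2.f}), and the Mellin transform is injective.
\end{proof}

\section{Gaussian estimates}\label{sect-3}
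We use two approximations to $w=p-\tilde p$. The first is accurate when $r$ and $t$ are small, and the second when $t/r^2$ is small. Their ranges overlap so widely that a fixed power of $t$ may be lost in every estimate.

\subsection{A weighted estimate}
We use exponential weights in the manner of Davies \cite{Da}. Let $\psi$ be $1$-Lipschitz, let $\mu\ge0$, and let $0<t\le1$. For a section $v(x,\sigma)$, let $\|v\|_j$ be the supremum over $x$ and over $0<\sigma\le t$ of $e^{\mu\psi-\mu^2\sigma}$ times the derivatives of $v$ of order at most $j$.

\begin{lemma}\label{lem-3.1}
For each $j$ there exist $j'$ and $C$, independent of $\psi,\mu,t$, such that
$$\|v\|_j\le Ce^{C\mu t}(1+\mu)^{j'}\big\{\|(\partial_\sigma+D)v\|_{j'}+\|\BB v\|_{j'}\big\}$$
whenever $v$ is $C^{j'+2}$ and vanishes to order $j'+2$ at $\sigma=0$. The same estimate holds on $\tilde M$, without the boundary term.
\end{lemma}

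\begin{proof}
Write $\BB v=b_-\oplus b_+$, and subtract $\zeta((1+\mu)r)(b_-+rb_+)$ from $v$, where $\zeta$ is a cut-off function. We may then suppose that $\BB v=0$. This costs only a power of $1+\mu$, since $\mu\psi$ varies by a bounded amount over distances of order $(1+\mu)^{-1}$.

Choose a fiber metric for which the $\Pi_\pm$ are orthogonal projections, and a unitary connection $\nabla'$. Put $f=e^{\mu\psi}v$. Green's formula gives, with $L^2$ norms,
$$\Re(e^{\mu\psi}Dv,f)\ge\|\nabla'f\|^2-\mu^2\|f\|^2-C\big(\|\nabla'f\|+(1+\mu)\|f\|\big)\|f\|-C\|f\|^2_{L^2(\partial M)}\,.$$
By the trace inequality the right side is at least $-(\mu^2+C\mu+C)\|f\|^2$. Gronwall's inequality then yields
$$\|e^{\mu\psi-\mu^2\sigma}v(\cdot,\sigma)\|_{L^2}\le Ce^{C\mu t}\|(\partial_\sigma+D)v\|_0\,.$$
The same argument applies to $\partial_\sigma^kv$. Moreover $\BB\partial_\sigma^kv=0$ and
$$D\partial_\sigma^kv=\partial_\sigma^k(\partial_\sigma+D)v-\partial_\sigma^{k+1}v\,.$$
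Apply the local elliptic estimates repeatedly, and then Sobolev's inequality, on balls and half balls of radius comparable to $(1+\mu)^{-1}$. The weight is comparable to a constant on each of them, and each step costs a fixed power of $1+\mu$.
\end{proof}

From now on $x_0=(y_0,s)$ ranges over $\KK$, with $s>0$. We choose the coordinates and frames of Section \ref{sect-2} to depend smoothly on $y_0$, which is possible locally. We write $f_N=\OO(\omega_N)$ if for each $j$ there is an exponent $K$, \emph{independent of $N$}, with the following property: for all large $N$, the derivatives of $f_N$ of order at most $j$ in $(x,x_0,t)$ are bounded by $C_{N,j}t^{-K}\omega_N$.

\begin{lemma}\label{lem-3.2}
Let $\psi$ be $1$-Lipschitz in $x$, with $0\le\psi\le2s$. Let $\eta$ be one of
$$\sqrt t,\qquad\sqrt t/s\ \ (\text{for }t\le s^2),\qquad s+\sqrt t\ \ (\text{provided }\psi\ge s).$$
Suppose that $v_N(x,x_0,t)$ vanishes at $t=0$ to an order which tends to infinity with $N$. If $(\partial_t+D)v_N$ and $\BB v_N$ are $\OO(\eta^Ne^{-\psi^2/4t})$, then so is $v_N$. The same holds on $\tilde M$.
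\end{lemma}

\begin{proof}
To estimate at $(x_1,x_0,t)$, apply Lemma \ref{lem-3.1} to the $x_0$-derivatives of $v_N$, with $\mu=\psi(x_1)/2t$. Then $\mu t\le s$, and the weight at $(x_1,t)$ equals $e^{\psi(x_1)^2/4t}$. It remains to see that, for $N\ge2K$ and $\sigma\le t$,
$$\sigma^{-K}\eta(\sigma)^Ne^{-(\psi-2\mu\sigma)^2/4\sigma}\le Ct^{-K}\eta(t)^N\,.$$
This is obvious for the first two choices of $\eta$, and for $\sigma\ge t/4$. In the remaining case $\psi-2\mu\sigma\ge s/2$, and $(s+\sqrt\sigma)^Ne^{-s^2/16\sigma}\le C\sigma^{N/2}$.
\end{proof}

\subsection{The interior parametrix}
Extend $r$ by zero to $\tilde M$, and let $\psi=\max(s-r,0)$. Then $d(x,x_0)\ge\psi$. Since $x_0\in\mathcal U$, equality holds only when $x$ lies on the normal segment from $y_0$ to $x_0$. This segment continues to minimize beyond $x_0$. Thus the pairs $(x,x_0)$ with equality form a compact set which avoids the cut locus of $\tilde M$.

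Truncate (\ref{eqn-2.a}) at $k=N$, and multiply it by a cut-off function which is supported off the cut locus and equals $1$ near this compact set. Call the result $\tilde p^N$. Wherever the cut-off is not $1$, we have $d^2\ge\psi^2+c$ with $c>0$. Therefore $(\partial_t+\tilde D)\tilde p^N=\OO(t^Ne^{-\psi^2/4t})$. By the standard construction of the heat kernel \cite[Theorem 2.30]{BGV}, $\tilde p-\tilde p^N$ vanishes at $t=0$, together with its derivatives, to an order tending to infinity with $N$. Lemma \ref{lem-3.2} gives
\begin{equation}\label{eqn-3.a}
\BB(\tilde p-\tilde p^N)=\OO(t^{N/2}e^{-s^2/4t})\,.
\end{equation}
The function $w=p-\tilde p$ is the smooth solution of $(\partial_t+D)w=0$, $\BB w=-\BB\tilde p$, which vanishes to infinite order at $t=0$. To estimate it we take
$$\psi=s+\min(r,s)\,.$$

\subsection{The boundary layer}
\begin{lemma}\label{lem-3.3}
For small $r$ we have $\Theta-e^{r^2/t}\sum_{\ell\le N}\Phi_\ell=\OO(\varrho^N)$. Each $e^{r^2/t}\Phi_\ell$ is $\varrho^\ell$ times a smooth function of $(y,\vartheta)$, $0\le\vartheta\le1$.
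\end{lemma}

\begin{proof}
For $k\ge1$ and $v\ge0$,
\begin{equation}\label{eqn-3.b}
\frac{h_k(v,t)}{h_0(v,t)}=\frac1{(k-1)!}\int_0^\infty\sigma^{k-1}e^{-v\sigma/2t-\sigma^2/4t}\,d\sigma\,.
\end{equation}
Hence $|h_k|\le C\{t/(v+\sqrt t)\}^kh_0$. For $k\le0$ this bound follows by differentiation. With $\eta_1=r+s+\sqrt t$, a monomial of weight $\ell$ therefore satisfies
$$|[a,b,\beta,k]|\le Ct^{-m/2}\eta_1^\ell(\sqrt t/\eta_1)^{2k-|\beta|}e^{-(r+s)^2/4t-|y|^2/8t}\,.$$
On $\WW_\ell$ the factor $(\sqrt t/\eta_1)^{2k-|\beta|}$ is at most $1$. Each differentiation costs at most $Ct^{-2}$.

Let $w^N=\zeta(y,r)\sum_{\ell\le N}w_\ell$, where $\zeta$ is a cut-off function with small support which is $1$ near the origin. By (\ref{eqn-2.b}) and Taylor's formula for the coefficients of $D$,
\begin{equation}\label{eqn-3.c}
(\partial_t+D)w^N=\OO\big((|y|+\eta_1)^Ne^{-(r+s)^2/4t-|y|^2/8t}\big)\,.
\end{equation}
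This includes the terms in which $\zeta$ is differentiated, since $|y|+r\ge c$ there. As $(r+s)^2\ge\psi^2+(r+s-\psi)^2$ and $\psi\le2s$, the right side is $\OO((s+\sqrt t)^Ne^{-\psi^2/4t})$.

Now consider the boundary. Write $e=y_ay_be_{ab}$, with $e_{ab}$ vanishing at the origin. Under the scaling $(y,r,s,t)\mapsto(\epsilon y,\epsilon r,\epsilon s,\epsilon^2t)$, $0\le\epsilon\le1$, the quotient $e/t$ becomes $y_ay_be_{ab}(\epsilon y,\epsilon r,\epsilon s)/t$. It is bounded by $|y|^2/2t$ if $|y|+r+s$ is small. Its $i$th derivative in $\epsilon$ is bounded by $C(|y|+r+s)^i|y|^2/t$. Taylor's formula in $\epsilon$ shows that on $\partial M\cap\operatorname{supp}\zeta$
$$\tilde p^N-\textstyle\sum_{\ell\le N}\tilde p_\ell=\OO\big((s+\sqrt t)^Ne^{-s^2/4t}\big)\,.$$
On the part of $\partial M$ where $\zeta\ne1$ we have $d^2\ge s^2+c$ for small $s$. Together with (\ref{eqn-2.b}) and (\ref{eqn-3.a}), this shows that $\BB(w-w^N)=\OO((s+\sqrt t)^Ne^{-s^2/4t})$. Apply Lemma \ref{lem-3.2} to $w-w^N$ and set $x=x_0$, where $\psi=2s$. The first assertion follows after expanding $J$.

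Finally, replace $\sigma$ by $t\sigma/\varrho$ in (\ref{eqn-3.b}). For $k\ge1$ we obtain
$$e^{r^2/t}\Phi_{\ell,j,A}=\varrho^\ell(1-\vartheta)^A\vartheta^{2(k-j)}\frac1{(k-1)!}\int_0^\infty\sigma^{k-1}e^{-(1-\vartheta)\sigma-\vartheta^2\sigma^2/4}\,d\sigma\,.$$
This is smooth on $0\le\vartheta\le1$ because $k\ge j$. If $k=0$, then $j=0$ and the left side is $r^\ell$.
\end{proof}

\subsection{The reflected wave}
\begin{lemma}\label{lem-3.4}
There are $V_k(y,r)$, smooth on $\mathcal U$ up to $r=0$, such that
$$\Theta-\sum_{k\le N}(t/r^2)^kV_k=\OO\big((\sqrt t/r)^N\big)\quad\text{for }t\le r^2\,.$$
The function $V_0$ is given by {\rm(\ref{eqn-1.c})}.
\end{lemma}

\begin{proof}
The geodesic flow has Hamiltonian $\frac12(\xi_r^2+g_r^{ab}\xi_a\xi_b)$. Its linearization along a normal geodesic is $\dot y=g_r^{-1}\xi$, $\dot\xi=0$. Consider a ray which leaves $x_0$ towards $\partial M$ with small tangential momentum $\xi$ and is reflected there. To first order in $\xi$, its tangential position at height $r$ is $Z_-\xi$ before the reflection and $Z_+\xi$ afterwards, where
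$$Z_\pm(r)=\int_0^sg_\sigma^{-1}\,d\sigma\pm\int_0^rg_\sigma^{-1}\,d\sigma\,.$$
The matrix $Z_+/s$ is uniformly positive definite. So for small $\delta$ the reflected rays simply cover the set $X=\{|y|\le\delta s,\ 0\le r\le(1+\delta)s\}$. Their length $\varphi$ satisfies $|d\varphi|=1$ on $X$. On $\partial M$ we have $\varphi=d$ and $\partial_r\varphi=-\partial_rd>0$. Moreover
$$\varphi=r+s+\tfrac12y\cdot Z_+^{-1}y+O(|y|^3/s^2)\,.$$

To see that all this is uniform as $s\downarrow0$, use the coordinates $(y/s,r/s)$. The metric $s^{-2}g$, the operator $s^2D$, the endomorphism $sS$, and the boundary values of $d/s$ and $s^{2k}u_k$ then depend smoothly on $(y_0,s)$ up to $s=0$. At $s=0$ we have the Euclidean half-space with source $(0,1)$. By compactness, one value of $\delta$ serves for all $x_0\in\KK$. In addition, $d^2\ge(1+c)s^2$ on $\partial M$ outside $\{|y|<\delta s/2\}$.

Put $v_{-1}=u_{-1}=0$, and define $v_k$ on $X$ by integrating along the reflected rays:
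\begin{gather*}
\big\{\varphi\nabla_{\operatorname{grad}\varphi}+k+\tfrac12(\varphi\,\varphi_{;ii}-n)\big\}v_k=-Dv_{k-1},\\
\Pi_-(u_k+v_k)=0,\quad\tfrac12\varphi\,\partial_r\varphi\,\Pi_+(v_k-u_k)=\Pi_+(\partial_r+S)(u_{k-1}+v_{k-1})\quad\text{at }r=0.
\end{gather*}
Then $s^{2k}v_k$ is a smooth function of $(y/s,r/s,y_0,s)$ up to $s=0$. Let
$$w^N=\zeta(y/s,r/s)(4\pi t)^{-m/2}e^{-\varphi^2/4t}\sum_{k\le N}t^kv_k\,.$$
Here $\zeta$ cuts off to $X$ and equals $1$ for $|y|\le\delta s/2$, $r\le(1+\delta/2)s$.

Where $\zeta=1$, the equations for the $v_k$ leave only the terms of order $t^{N-m/2}$ in $(\partial_t+D)w^N$ and in $\BB(\tilde p^N+w^N)$. On $X$ we have $\varphi\ge\psi$, and $\varphi^2\ge\psi^2+cs^2$ where $\zeta\ne1$. So both errors are $\OO((\sqrt t/s)^Ne^{-\psi^2/4t})$ for $t\le s^2$. Equation (\ref{eqn-3.a}) and Lemma \ref{lem-3.2} give the expansion, with $V_k=s^{2k}Jv_k$ evaluated at $x=x_0$.

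On the axis $y=0$ we have $\varphi_{;ii}=\partial_r\log(J\det Z_+)$. For $r<s$ we have in the same way $d_{;ii}=-\partial_r\log(J\det Z_-)$. The transport equations, with $u_0(x_0,x_0)=1$ and with $v_0=\chi u_0$ at $r=0$, give on the axis
$$u_0=\Big\{J(r)J(s)\det\frac{Z_-}{s-r}\Big\}^{-1/2},\qquad v_0=\chi\Big\{J(r)J(s)\det\frac{Z_+}{s+r}\Big\}^{-1/2}.$$
Setting $r=s$ yields $V_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-1.5}}
We show that all derivatives of $\Theta$ in $(y,\varrho,\vartheta)$ are bounded over $\KK$. Only small $t$ matters. Since $r=\varrho(1-\vartheta)$ and $t=\varrho^2\vartheta^2$, these derivatives are bounded combinations of derivatives in $(y,r,t)$.

If $\varrho\le\vartheta$, then $t\ge\varrho^4$, so $\varrho$ is small and Lemma \ref{lem-3.3} applies. The sum in that lemma is smooth. The derivatives of the error of order at most $j$ are $O(\varrho^{N-4K})$, and $K$ does not depend on $N$.

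If $\vartheta\le\varrho$, then $t\ge\vartheta^4$, so $\vartheta\le\frac12$ and Lemma \ref{lem-3.4} applies. The sum there is smooth because $t/r^2=\vartheta^2/(1-\vartheta)^2$. The derivatives of the error are $O(\vartheta^{N-4K})$.

Taking $N\ge4K$ proves Assertion (1). Lemma \ref{lem-3.3} identifies the Taylor coefficients at $\varrho=0$ when $\vartheta>0$, and Lemma \ref{lem-3.4} identifies the values at $\vartheta=0$ when $\varrho>0$. Assertions (2) and (3) follow by continuity.\qed

\section{Integration against weight functions}\label{sect-4}
\subsection{Integrable weights}
Theorem \ref{thm-1.5} and Taylor's formula give, on $\KK\times(0,1]$,
\begin{equation}\label{eqn-4.a}
\Big|(4\pi t)^{m/2}J(p-\tilde p)(x,x;t)-\sum_{\ell<N}\Phi_\ell\Big|\le C_N(r+\sqrt t)^Ne^{-r^2/t}\,.
\end{equation}
We multiply by $F$ and integrate. By Fubini's theorem,
$$\int_0^\infty F\,r^{k-1}\int_r^\infty v^{\ell-k}e^{-v^2/t}\,dv\,dr=\int_0^\infty r^\ell e^{-r^2/t}(k+r\partial_r)^{-1}F\,dr\,.$$
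This proves Assertion (1) of Theorem \ref{thm-1.4}.

If $r^\alpha F$ is smooth, then $F-\sum_{i<N-\ell}F_ir^{i-\alpha}=O(r^{N-\ell-\alpha})$ on $(0,\infty)$. Also $|\Phi_\ell|\le C\varrho^\ell e^{-r^2/t}$. Equations (\ref{eqn-2.f}) and (\ref{eqn-4.a}) now give Assertion (1) of Theorem \ref{thm-1.2}. By (\ref{eqn-1.d}), $e^{r^2/t}\Phi_\ell\to c_{\ell,\infty}r^\ell$ as $t\downarrow0$. So Assertion (2) of Theorem \ref{thm-1.2} follows from Assertions (2) and (3) of Theorem \ref{thm-1.5}.

\subsection{Weights which are not integrable}\label{sect-4.2}
Consider one block of $p(x,x;t)$. Let $\varepsilon\in\{0,1,2\}$ be the number of factors $\Pi_-$ which define it. We have $\Pi_-p(x,x_0;t)=0$ for $x\in\partial M$, and $p(x,x_0;t)\Pi_-=0$ for $x_0\in\partial M$. Thus the block vanishes to order $\varepsilon$ at $r=0$.

Put $u=r/\sqrt t$. By Theorem \ref{thm-1.5}, for $u\le1$ the function $t^{m/2}J(p-p_N)$ is $t^{N/2}$ times a smooth function of $(y,u,\sqrt t)$. Since $N$ is even, the $1$-jet in $u$ of $t^{m/2}Jp_N$ at $u=0$ is a polynomial in $\sqrt t$ of degree less than $N$. On our block, the terms of this jet of order less than $\varepsilon$ in $u$ are also $O(t^{N/2})$. So they vanish. Using (\ref{eqn-4.a}) for $u\ge1$, we conclude that on the block
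$$|p-p_N|\le Ct^{(N-m)/2}\min(1,u)^\varepsilon\le Ct^{(N-m-2)/2}r^\varepsilon\,.$$
This proves Assertion (2) of Theorem \ref{thm-1.4}.

Now let $F$ be $r^{-\alpha}$ times a smooth section of one block. The integral of $\Tr\{Fp_N\}$ is holomorphic for $\Re\alpha<1+\varepsilon$. For $\Re\alpha<1$ it is a finite sum of terms from (\ref{eqn-1.a}), plus Taylor remainders. If these remainders are taken of high order, they are holomorphic and negligible for $\Re\alpha<3$. Hence (\ref{eqn-1.a}) and (\ref{eqn-1.b}) hold for $\Re\alpha<1+\varepsilon$, with each term continued analytically. At $\alpha=1,2$ one takes the constant terms of the Laurent expansions, which produces terms in $\log t$, as in \cite{BGKS}.

\section{Computations on the cylinder}\label{sect-5}
\subsection{Reduction to a Riccati equation}
Suppose that $\partial M$ is a flat torus, that the data do not depend on $y$, and that the coefficients of $D$ commute with each other. Conjugation by $J^{1/2}$ multiplies the diagonal of the kernel by $J$ and replaces $S$ by $\cS$. It removes the first order term in $r$ and replaces $-E$ by
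$$U=\tfrac14H_r^2-\tfrac12\partial_rH_r-E,\qquad H_r=-\partial_r\log J\,.$$
Take the Fourier transform in $y$ and the Laplace transform in $t$, with dual variables $\xi$ and $\lambda$, and put $z=2(|\xi|^2+\lambda)^{1/2}$. We obtain an operator
$$-\partial_r^2+\tfrac14z^2+q,\qquad q\sim\textstyle\sum_iq_ir^i,$$
whose potential is a polynomial in $\xi$. For the trivial connection, $q=\xi\cdot(g_r^{-1}-g_0^{-1})\xi+U$.

We work with formal series in $1/z$. In this section and the next, $x$ denotes $zr$, and we usually set $z=1$. Homogeneity restores a factor $z^{-i-2}$ for each $q_i$, and a factor $z^{-1}$ for each $\cS$. The decaying solution is $\phi_-=\exp(-\int_0^r\NN)$, where
\begin{equation}\label{eqn-5.a}
\NN=\tfrac12+f,\qquad f=q+f'-f^2\,.
\end{equation}
This equation determines $f$ recursively as a series with polynomial coefficients. The growing solution is $\phi_+=\exp(\int_0^r\NN^*)$, with $\NN^*(z)=-\NN(-z)$. Put
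$$\Psi=\exp\Big(-2\int_0^xf\Big),\qquad G_0=(\NN+\NN^*)^{-1}|_{r=0}\,.$$
For a polynomial $P(x)$, let $P\{\nu\}$ be the result of replacing each $x^A$ by $(\nu)_A$. Let $\langle\cdot\rangle$ denote the average with respect to $\pi^{-n/2}e^{-|\xi|^2}d\xi$.

\begin{lemma}\label{lem-5.1}
\ \begin{enumerate}
\item The boundary part of the Green's function is $\phi_-(r)C\phi_-(s)$, where
$$C=(\Pi_+\NN(0)\Pi_+-\cS)^{-1}\Pi_+-G_0\,.$$
Its trace on the diagonal is $e^{-x}\Tr\{C\Psi\}$.
\item Let $W(\xi)$ be homogeneous of degree $2j$. A term $W(\xi)z^{-\ell-2j-1}P(x)e^{-x}$ on the diagonal contributes $\langle W\rangle P\{\nu\}/\delta_{\ell,j}$ to $\RR_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r\le s$, the Green's function on the whole line is $\phi_+(r)G_0\phi_-(s)$. Add $\phi_-(r)C\phi_-(s)$ and put $Y=C+G_0$. At $r=0$ the sum has value $Y\phi_-(s)$ and derivative $(1-\NN(0)Y)\phi_-(s)$. The boundary condition now determines $Y$, which proves (1). The Laplace transform of $e^{-t|\xi|^2}h_k(2r,t)$ is $2^kz^{-k-1}e^{-zr}$. Thus $P=x^A$ corresponds to $2^{-k}\langle W\rangle\Phi_{\ell,j,A}$, and (2) follows from Lemma \ref{lem-2.2}.
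\end{proof}

\subsection{All the poles occur}
\begin{lemma}\label{lem-5.2}
Let $\ell\ge1$. Take the metric $dr^2+(1+r)^{-1}dy^2$ on a surface, choose the scalar $E$ so that $U=0$, and impose Dirichlet boundary conditions. Then $\RR_\ell$ has a pole at $\alpha=3\ell$.
\end{lemma}

\begin{proof}
Here $q=\xi^2r$. Let $P_\ell$ be the coefficient of $q_1^\ell$ in $C\Psi$. By Lemma \ref{lem-5.1}, $\RR_\ell=\langle\xi^{2\ell}\rangle P_\ell\{\nu\}/\delta_{\ell,\ell}$. Put $K=3\ell-1$. We must show that $P_\ell\{-K\}\ne0$. Since $(-K)_A=(-1)^AK!/(K-A)!$ for $A\le K$, and $(-K)_A=0$ for $A>K$,
$$P_\ell\{-K\}=(-1)^KK!\cdot\big(\text{coefficient of }x^K\text{ in }P_\ell e^{-x}\big)\,.$$
Take $q=r$ and restore $z$. The last factor is then the coefficient of $r^Kz^{-2}$ in the boundary part of the diagonal Green's function. The interior part $(\NN+\NN^*)^{-1}$ is odd in $z$, so we may use the full Green's function instead.

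That function is $\phi_1\phi_-=\phi_1\phi_0-\NN(0)\phi_1^2$, where $\phi_0$ and $\phi_1$ solve $\phi''=(\frac14z^2+r)\phi$ with initial data $(1,0)$ and $(0,1)$. The Taylor coefficients of $\phi_0$ and $\phi_1$ are polynomials in $z^2$ with non-negative coefficients. In particular $\phi_1\phi_0$ does not contribute.

Write $\NN(0)=\frac12z+\sum_{i\ge1}n_iz^{1-3i}$. Replacing $(q,f)$ by $(-q,-f)$ in (\ref{eqn-5.a}) gives a recursion with positive coefficients. Hence $(-1)^{i-1}n_i>0$. Only odd $i$ give even powers of $z$, so all contributions to the coefficient of $r^Kz^{-2}$ in $\NN(0)\phi_1^2$ are non-negative. The contribution of $i=1$ is positive, because at $z=0$ every power $r,r^4,r^7,\dots$ occurs in $\phi_1$.
\end{proof}

We can now prove Assertion (3) of Theorem \ref{thm-1.2} by induction on $\ell$. The case $\ell=0$ is clear. By (\ref{eqn-1.b}) and the induction hypothesis, the weights with $F_0=0$ yield the constants and the functions $(k-\alpha)^{-1}$ for
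$$k\in\PP_{\ell-1}+1=\PP_\ell\setminus\{1,3\ell\}\,.$$
On a flat cylinder with $q=0$ and constant Robin parameter $S$, we have $C=(\frac12-S)^{-1}-1$. Thus $\RR_\ell=2^{\ell+1}S^\ell/(\nu)_\ell$, which has a pole at $1$ and none at $3\ell$. Lemma \ref{lem-5.2} supplies the remaining pole. This completes the proof of Theorem \ref{thm-1.2}.

\section{Universal coefficients of weight three}\label{sect-6}
\subsection{A spanning set}
Both sides of Theorem \ref{thm-1.3} are unchanged when we take a product with a circle, so we may assume that $m$ is large. We apply Weyl's theorem on orthogonal invariants, as in \cite{BG,G94}. The Gauss and Codazzi equations express the jets of $R$ in terms of $L$, $Q$, the curvature of $\partial M$, and their derivatives. Factors which interchange the ranges of $\Pi_+$ and $\Pi_-$ must occur in pairs in a trace. It follows that $\Tr\RR_3$ is a universal linear combination of the traces of:
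\begin{enumerate}
\item[(a)] $\Pi_\pm$ times $E_{;m}$, $HE$, $H^3$, $H|L|^2$, $\tr L^3$, $H\rho_{mm}$, $\tr LQ$, $\rho_{mm;m}$, and $\cS$ times $E$, $\cS^2$, $H\cS$, $H^2$, $|L|^2$, $\rho_{mm}$;
\item[(b)] $\Pi_\pm H_{:aa}$, $\Pi_\pm L_{ab:ab}$, $\cS_{:aa}$;
\item[(c)] $\Pi_\pm H\hat\tau$, $\Pi_\pm L_{ab}\hat\rho_{ab}$, $\cS\hat\tau$;
\item[(d)] $H\chi_{:a}\chi_{:a}$, $L_{ab}\chi_{:a}\chi_{:b}$, $\cS\chi_{:a}\chi_{:a}$, $\chi\chi_{:a}\Omega_{am}$;
\item[(e)] $\Pi_\pm\Omega_{am:a}$, $\chi_{:a}\Omega_{am}$.
\end{enumerate}
Passing to the transposed problem on $V^*$ preserves $\Tr p(x,x;t)$ and replaces $\Omega$ by $-\Omega^T$. It changes the sign of the traces in (e) and preserves the others. So the invariants in (e) do not occur. We treat the remaining groups in turn.

\subsection{Scalar operators on the cylinder}
\begin{lemma}\label{lem-6.1}
The invariants in {\rm(a)} have the coefficients stated in Theorem \ref{thm-1.3}.
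\end{lemma}

\begin{proof}
These invariants are independent for scalar operators in the setting of Section \ref{sect-5}, and the other invariants vanish there. The constant $q_0=U(0)$ only multiplies the kernel by $e^{-tq_0}$, so we first omit it. Through weight $3$, Equation (\ref{eqn-5.a}) gives
\begin{align*}
f={}&q_1(x+1)+q_2(x^2+2x+2)-q_1^2(x^2+4x+5)+q_3(x^3+3x^2+6x+6)\\
&-2q_1q_2(x^3+6x^2+16x+18)+2q_1^3(x^3+8x^2+25x+30),\\
\Psi={}&1-q_1(x^2+2x)-q_2(\tfrac23x^3+2x^2+4x)+q_1^2(\tfrac12x^4+\tfrac83x^3+6x^2+10x)\\
&-q_3(\tfrac12x^4+2x^3+6x^2+12x)+q_1q_2(\tfrac23x^5+\tfrac{13}3x^4+16x^3+40x^2+72x)\\
&-q_1^3(\tfrac16x^6+\tfrac53x^5+\tfrac{25}3x^4+30x^3+70x^2+120x).
\end{align*}
The constants $C$ for Dirichlet and for Robin boundary conditions are
\begin{align*}
C^-={}&-G_0=-1+4q_2-10q_1^2,\\
C^+={}&1+4\cS-4q_1+8\cS^2-16\cS q_1+18q_1^2-4q_2\\
&+16\cS^3-48\cS^2q_1+128\cS q_1^2-32\cS q_2-24q_3+176q_1q_2-336q_1^3.
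\end{align*}
Form $C^\pm\Psi$ and replace $x^A$ by $(\nu)_A$. The coefficients of $q_1$, $q_3$, $q_1q_2$, $q_1^3$ are the polynomials in the first eight rows of the table; call the first pair $P_1^\pm$. The coefficients of $\cS^3$, $\cS^2q_1$, $\cS q_2$, $\cS q_1^2$ are those in rows ten to thirteen.

The shape operators of the level sets of $r$ satisfy $L'=L^2+Q$, and $(g_r^{-1})'=2Lg_r^{-1}$. Hence $g_r^{-1}=1+2rL+r^2(3L^2+Q)+r^3B+\cdots$, where
$$\tr B=4\tr L^3+\tfrac83\tr LQ+\tfrac13\rho_{mm;m}\,.$$
Also $U(0)=-\EE_0$ and $U'(0)=-\EE_1$ in the present setting. For the parts of the $q_i$ which are quadratic in $\xi$, the Gaussian averages are
\begin{gather*}
\langle q_1\rangle=H,\quad\langle q_2\rangle=I_2,\quad\langle q_1^2\rangle=I_{11},\\
\langle q_3\rangle=I_3,\quad\langle q_1q_2\rangle=I_{12},\quad\langle q_1^3\rangle=I_{111}\,.
\end{gather*}
The term $U'(0)$ in $q_1$ contributes $-\EE_1P_1^\pm/\delta_{3,0}$.

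It remains to restore $q_0$. We have $\RR_1=HP_1^\pm/\delta_{1,1}+4\cS/\nu$, where $\cS=0$ in the Dirichlet case. Since $\kappa_{\alpha-1}/\kappa_{\alpha-3}=2/(\nu+1)$, the factor $e^{t\EE_0}$ contributes
$$\EE_0\{HP_1^\pm+8(\nu+2)\cS\}/\delta_{3,0}\,.$$
The lemma now follows from Lemma \ref{lem-5.1}.
\end{proof}

\subsection{First order perturbations}
\begin{lemma}\label{lem-6.2}
The invariants in {\rm(b)} and {\rm(c)} have the coefficients stated in Theorem \ref{thm-1.3}.
\end{lemma}

\begin{proof}
We use scalar operators. Let $k_t$ be the Neumann or Dirichlet heat kernel of the half line, and let $A_0$ be the Laplacian of $\partial M$. Perturb $-\partial_r^2+A_0$ by $rA_1$, where $A_1$ is tangential. To first order, the diagonal of the kernel changes by
\begin{equation}\label{eqn-6.a}
-\int_0^t\int_0^\infty k_{t-\sigma}(r,r')\,r'\,k_\sigma(r',r)\,dr'\cdot\big(e^{-(t-\sigma)A_0}A_1e^{-\sigma A_0}\big)(y,y)\,d\sigma\,.
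\end{equation}
A Robin term $\cS$ is treated in the same way, with $\cS$ in place of $A_1$ and with the normal factor $+k_{t-\sigma}(r,0)k_\sigma(0,r)$. By Lemma \ref{lem-6.1}, a constant $A_1$ contributes $A_1P_1^\pm/\delta_{3,0}$.

For (b), take $g_r=1-2rL(y)$, with $L$ and $\cS$ homogeneous quadratic polynomials in $y$, and evaluate at $y=0$. After conjugation by $J^{1/2}$ we have $A_1=-2\partial_aL_{ab}\partial_b-\frac12H_{:aa}$. The constant term accounts for $\frac12H_{:aa}$ in $\EE_1$. Since $\fg_{t-\sigma}\fg_\sigma=(4\pi t)^{-n/2}\fg_{\sigma(t-\sigma)/t}$, the tangential factors of the other two terms are
\begin{align*}
\int2L_{ab}\,\partial_a\fg_{t-\sigma}\,\partial_b\fg_\sigma\,dy&=(4\pi t)^{-n/2}t^{-2}\sigma(t-\sigma)(H_{:aa}+2L_{ab:ab}),\\
\int\cS\,\fg_{t-\sigma}\,\fg_\sigma\,dy&=(4\pi t)^{-n/2}t^{-1}\sigma(t-\sigma)\,\cS_{:aa}\,.
\end{align*}
The powers of $t$ show that $j=2$ and $j=1$, respectively. At $z=1$, the Laplace transform of $tk_t$ is
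$$\dot G(x,x')=(|x-x'|+2)e^{-|x-x'|/2}\pm(x+x'+2)e^{-(x+x')/2}\,.$$
For $\cS_{:aa}$ we obtain $\dot G(x,0)^2=4(x+2)^2e^{-x}$. For the other term we compute $-\int_0^\infty x'\dot G^2dx'$ and subtract the corresponding integral for the whole line. The result is
$$-\big\{2x^2+16x+36\pm(\tfrac12x^4+4x^3+16x^2+36x+36)\big\}e^{-x}\,.$$
Replacing $x^A$ by $(\nu)_A$ gives the middle block of the table.

For (c), a product with a closed manifold multiplies the kernel by $1+\frac16t\hat\tau+\cdots$. So $\frac16\hat\tau$ enters in the same way as $E$, which accounts for its place in $\EE_0$. Finally take $g_r=(1+2\epsilon r)^{-1}g_0$ and $\cS=0$. Then $L=\epsilon g_0$, and $A_1=2\epsilon A_0$ to first order in $\epsilon$. The tangential factor in (\ref{eqn-6.a}) is
$$-2\epsilon\,\partial_t\big\{(4\pi t)^{-n/2}(1+\tfrac16t\hat\tau+\cdots)\big\}=(4\pi t)^{-n/2}\big\{H/t+\tfrac16H\hat\tau-\tfrac13L_{ab}\hat\rho_{ab}+\cdots\big\}.$$
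This accounts for $\frac13L_{ab}\hat\rho_{ab}$ in $\EE_1$.
\end{proof}

\subsection{The interaction of $\Pi_+$ and $\Pi_-$}
\begin{lemma}\label{lem-6.3}
The invariants in {\rm(d)} have the coefficients stated in Theorem \ref{thm-1.3}.
\end{lemma}

\begin{proof}
Work on the cylinder with $V=\mathbb C^2$ and scalar $E$. Let
$$\chi=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\varsigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\nabla_a=\partial_a+(\theta_a+r\theta_a')\varsigma\,.$$
Then $\chi_{:a}\chi_{:b}=-4\theta_a\theta_b$ and $\chi\chi_{:a}\Omega_{am}=2\theta_a\theta_a'$, so the invariants in (d) are independent. The potential $q$ acquires an off-diagonal part $(b_0+b_1r+\cdots)\varsigma$, where
$$b_0=-2\sqrt{-1}\,\xi_a\theta_a,\qquad b_1=-2\sqrt{-1}\,\xi_a(2L_{ab}\theta_b+\theta_a')\,.$$

Regard $\cS$ as a number. For pure Robin or pure Dirichlet conditions, the only invariant of weight $3$ which involves the connection is $\Omega_{am:a}$, and this vanishes here. So $\Tr\{(\Pi_+C^++\Pi_-C^-)\Psi\}$ produces exactly the terms found in Lemma \ref{lem-6.1}. With $X=\NN(0)-\cS$, the terms in (d) therefore come from the difference
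$$T=\Tr\big\{[(\Pi_+X\Pi_+)^{-1}\Pi_+-\Pi_+X^{-1}]\Psi\big\}\,.$$
Write $X=X_0+X_1\varsigma$ and $\Psi=\Psi_0+\Psi_1\varsigma$. Up to terms of order four in the $b_i$,
$$T=X_0^{-2}X_1\Psi_1-X_0^{-3}X_1^2\Psi_0\,.$$
Thus only the first variation $\dot f$ of $f$ in $b$ is needed. Linearizing (\ref{eqn-5.a}) gives, to the required weight,
\begin{gather*}
\dot f=b_0+b_1(x+1)-2q_1b_0(x+2),\qquad X_1=\dot f(0),\qquad\Psi_1=-2\Psi_0\int_0^x\dot f,\\
X_0=\tfrac12+q_1-\cS,\qquad\Psi_0=1-q_1(x^2+2x)\,.
\end{gather*}
Consequently, through weight $3$,
$$T=-8b_0^2(x+1)-4b_0b_1(x+2)^2-16\cS b_0^2(2x+3)+8q_1b_0^2(x^3+4x^2+14x+14)\,.$$
The first term has weight $2$ and gives the coefficient of $\chi_{:a}\chi_{:a}$ in Theorem \ref{thm-1.1}. For the other three,
\begin{gather*}
\langle b_0b_1\rangle=\tfrac12\Tr\{L_{ab}\chi_{:a}\chi_{:b}-\chi\chi_{:a}\Omega_{am}\},\qquad\langle\cS b_0^2\rangle=\tfrac12\Tr\{\cS\Pi_+\chi_{:a}\chi_{:a}\},\\
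\langle q_1b_0^2\rangle=\tfrac14\Tr\{H\chi_{:a}\chi_{:a}+2L_{ab}\chi_{:a}\chi_{:b}\}\,.
\end{gather*}
Lemma \ref{lem-5.1} now gives the last three rows of the table.
\end{proof}

Theorem \ref{thm-1.3} follows from Lemmas \ref{lem-6.1}, \ref{lem-6.2}, and \ref{lem-6.3}.

\end{document}
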